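\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
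\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Integrable and non-integrable Lie wedges\\
and Lie's Third Theorem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every Lie wedge in a finite dimensional real Lie algebra is the tangent
wedge of a local semigroup. In this note we ask whether this local
semigroup can be chosen as an open subset of a topological semigroup,
as the global form of Lie's Third Theorem suggests. We show that the
answer is negative, already for a wedge with one-dimensional edge in a
nilpotent Lie algebra of dimension~$10$.

The answer is positive whenever the edge acts semisimply on the span of
the wedge. As a result, all Lie wedges with a given edge $\fh$ integrate
to topological semigroups if and only if $\fh$ is semisimple.
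We also exhibit a Lie semigroup for which no locally isomorphic
semigroup satisfies the Monodromy Principle.
\end{abstract}

\section{Introduction}
\label{sec:1}

Lie's Third Theorem has a local and a global part. The first says that a
finite dimensional real Lie algebra $\g$ belongs to a local group, and
the second says that this local group can be taken to be an identity
neighborhood in a group~$G$. For semigroups, the infinitesimal objects
are the {\it Lie wedges}, i.e., the closed convex cones
$W \subseteq \g$ with
\[ e^{\ad x} W = W \quad \mbox{ for } \quad x \in \fh := W \cap -W. \]
The subalgebra $\fh$ is the {\it edge} of $W$, and $W$ is
{\it pointed} if $\fh = \{0\}$. The local part of Lie's theorem was
extended to semigroups by Hilgert and Hofmann: the Lie wedges are
precisely the tangent wedges of local subsemigroups of $G$
(\cite{HH86}, \cite[Ch.~IV]{HHL89}).

For the global part one cannot insist on subsemigroups of $G$.
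A pointed cone in the Heisenberg algebra with a central element in its
interior generates the whole group, and the {\it global} wedges, those
tangent to closed subsemigroups of $G$, form a special class
(\cite{HHL89, Ne91}). So the proper question allows arbitrary semigroups:
\begin{quote}
{\it Is every Lie wedge the tangent wedge of a closed local semigroup
which embeds as an open subset into a Hausdorff topological semigroup?}
\end{quote}
We call the wedges with this property {\it integrable}.
The closest earlier work is that of Weiss \cite{We91}, who took up the
open embedding problem and obtained such embeddings for pointed cones.
Lawson \cite{La96} and Kizil and Lawson \cite{KL15} used homotopy classes
of causal paths to construct semigroups to which local homomorphisms
extend. To our knowledge, the question has remained open for general Lie
wedges. What makes a non-zero edge difficult is that it produces units.
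Conjugation with a unit far from the identity can turn a relation
between small elements into a relation involving large ones, so that one
cannot simply discard everything outside an identity neighborhood.

In the present paper we answer the question in the negative.
Let $P_d$ denote the space of real polynomials of degree $\leq d$ in one
variable $s$, and endow $\fn := P_1 \times P_1 \times P_4$ with the
pointwise Heisenberg bracket. Then
\begin{equation} \label{eq:intro}
W := \{ (x,y,z) \in \fn : z \geq \max(|x|,|y|) \mbox{ on } \R \}
 + \R \frac{d}{ds} \ \subseteq\ \fn \rtimes \R \frac{d}{ds}
\end{equation}
is a Lie wedge with interior points in a $10$-dimensional nilpotent Lie
algebra, and it is not integrable (Theorem~\ref{thm:nonint}). Passing
from closed local semigroups to those generated algebraically by
$\exp W$ does not help (Proposition~\ref{prop:gen}).
The proof in Section~\ref{sec:3} rests on the fact that a non-negative
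quartic can have small Taylor coefficients at two distant points while
being large in between. The corresponding element of the local semigroup
has a factorization which is small at the first point, but runs through
a closed loop of fixed size in the Heisenberg group at the second.
The Obstruction Theorem~\ref{thm:obstr} shows that a deformation of this
loop forces a new tangent direction.

In Section~\ref{sec:4} we show that, for wedges whose edge has an
invariant complement, such excursions are the only source of trouble.
The Integration Theorem~\ref{thm:int} asserts that $W$ is integrable if
the orbits of the edge group in $W/\fh$ are quasiconvex. This covers
all wedges for which $W - W$ is a semisimple $\fh$-module, in particular
those whose edge is reductive in $\g$, whether or not it generates a
closed subgroup. The two sections combine to the
Edge Theorem~\ref{thm:edge}:
\[ \mbox{all Lie wedges with edge $\cong \fh$ are integrable}
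\quad \Longleftrightarrow \quad \fh \mbox{ is semisimple}. \]
The case $\fh = \{0\}$ is that of pointed cones, for which we claim no
novelty. Our proofs do not depend on \cite{We91}.

For an integrable wedge one would next like to have an analog of the
simply connected group, i.e., a locally isomorphic semigroup to which
all local homomorphisms extend. Sufficient conditions for such
extensions are given in \cite{La96, KL15}. In Section~\ref{sec:5} we
show that no such semigroup need exist, even for a pointed global wedge
in a $4$-dimensional Lie algebra (Theorem~\ref{thm:mono}). \\

\noindent {\bf Notation:}
\begin{itemize}
\item Lie algebras are real and finite dimensional, and $\{0\}$ counts as
semisimple. We write $G$ for the simply connected Lie group with Lie
algebra $\g$ and fix a euclidean norm $|\cdot|$ on $\g$. Balls in $\g$
are centered at $0$.
\item The integral subgroup of $G$ corresponding to the edge $\fh$ is
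denoted $H$. It carries its own Lie group topology, and we put
$h.u := \Ad(h)u$.
\item A {\it topological semigroup} is a Hausdorff space with a jointly
continuous associative multiplication.
\end{itemize}

\tableofcontents

\section{Local semigroups and open embeddings}
\label{sec:2}

This section fixes the terminology and records how local homomorphisms
interact with the edge.

\begin{defn}
(a) Let $B \subseteq G$ be an open identity neighborhood. A
{\it local semigroup with respect to $B$} is a subset
$\Sigma \subseteq B$ with $1 \in \Sigma$ and
$\Sigma\Sigma \cap B \subseteq \Sigma$. We call it {\it closed} if it is
closed in $B$. Its {\it tangent wedge} is
\[ \bL(\Sigma) := \Big\{ \lim_{n \to \infty} t_n x_n :
 t_n > 0,\ x_n \to 0,\ \exp x_n \in \Sigma \Big\}. \]

\noindent (b) A {\it local homomorphism} into a topological semigroup $S$
is a continuous map $j \colon \Sigma \to S$ with $j(ab) = j(a)j(b)$
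whenever $a, b, ab \in \Sigma$. It is an {\it open embedding} if it is
also a homeomorphism onto an open subset of $S$.

\noindent (c) A Lie wedge $W$ is {\it integrable} if some closed local
semigroup $\Sigma$ with $\bL(\Sigma) = W$ has an open embedding into a
topological semigroup.

\noindent (d) We say that $\Sigma$ {\it contains $W$} if there exists an
open ball $\fb \subseteq \g$ with $\exp \fb \subseteq B$ and
$\exp(W \cap \fb) \subseteq \Sigma$.
\end{defn}

These properties persist if $B$ is replaced by a smaller neighborhood
$B'$ and $\Sigma$ by $\Sigma \cap B'$. Note that (c) requires neither
cancellation in $S$ nor a homomorphism $S \to G$.
The following observation is standard.

\begin{lem} \label{lem:contains}
A closed local semigroup $\Sigma$ contains every Lie wedge
$W \subseteq \bL(\Sigma)$.
\end{lem}

\begin{proof} Let $\fb$ be an open ball with $\exp \fb \subseteq B$ and
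$0 \neq x \in W \cap \fb$. Then $x = \lim k_n x_n$ with $k_n \in \N$ and
$\exp x_n \in \Sigma$. If $n$ is large, then $k x_n \in \fb$ for
$k = 1,\ldots, k_n$, so that $\exp(k_n x_n) \in \Sigma$ by induction
on~$k$. Hence $\exp x \in \Sigma$.
\end{proof}

\begin{lem} \label{lem:E}
Suppose that $\Sigma$ contains the Lie wedge $W$, and let
$j \colon \Sigma \to S$ be a local homomorphism. Put $e := j(1)$. Then
\[ E \colon W \to eSe, \quad E(x) := j(\exp(x/n))^n
\quad \mbox{ for } \quad x/n \in \fb, \]
is well defined. For $D \in \fh$, the map $c_D(a) := E(D)\,a\,E(-D)$ is a
continuous endomorphism of $eSe$ satisfying
\begin{equation} \label{eq:conj}
 c_D(E(x)) = E(e^{\ad D}x) \quad \mbox{ for } \quad x \in W.
\end{equation}
\end{lem}

\begin{proof} The element $e$ is idempotent and
$j(\Sigma) \subseteq eSe$. For $x \in W \cap \fb$ and $m \in \N$, we have
$j(\exp(x/m))^m = j(\exp x)$. So $E$ is well defined and
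$E(mx) = E(x)^m$ for all $x \in W$. The relation $E(-D)E(D) = e$ holds
for small $D \in \fh$, hence for all $D \in \fh$ by taking powers.
Therefore $c_D$ is multiplicative on $eSe$.

If $D$ and $x$ are small, then \eqref{eq:conj} follows by applying $j$ to
$\exp(D)\exp(x)\exp(-D) = \exp(e^{\ad D}x)$. Taking powers gives
\eqref{eq:conj} for small $D$ and all $x \in W$. The general case
follows from $c_{mD} = (c_D)^m$.
\end{proof}

\section{Non-integrable Lie wedges}
\label{sec:3}

We first isolate the mechanism that prevents open embeddings
(Subsection~\ref{subsec:3.1}) and then realize it in Lie algebras of
polynomial maps (Subsection~\ref{subsec:3.2}).

\subsection{The Obstruction Theorem}
\label{subsec:3.1}

\begin{thm} \label{thm:obstr} {\rm(Obstruction Theorem)}
Let $\Sigma$ be a local semigroup which contains the Lie wedge $W$ and
has an open embedding $j \colon \Sigma \to S$. For $T \in \N$, let
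$D_T \in \fh$ and $p_T, q_T \in W$ with $[p_T,q_T] = 0$, and put
\[ p_T' := e^{\ad D_T} p_T, \qquad q_T' := e^{\ad D_T} q_T. \]
Suppose that
\begin{itemize}
\item[\rm(O1)] $p_T, q_T, p_T' \to 0$ and $q_T' \to q$ for
$T \to \infty$, and
\item[\rm(O2)] if $T$ is large, then $\exp(p_T - \eta q_T) \in \Sigma$
for all $\eta \in [0,1]$.
\end{itemize}
Then we have:
\begin{itemize}
\item[\rm(a)] For each large $T$, there exists an $\eta > 0$ with
$\exp(p_T' - \eta q_T') \in \Sigma$.
\item[\rm(b)] If $\Sigma$ is closed, then $-q \in \bL(\Sigma)$.
\end{itemize}
\end{thm}

\begin{proof} Choose an open identity neighborhood $B_1$ with
$B_1 B_1 \subseteq B$ and a closed ball $\fb_1 \subseteq \fb$ of positive
radius with $\exp \fb_1 \subseteq B_1$. By (O1), there exists an
$\eps \in (0,1]$ such that, for all large $T$,
\[ p_T,\ q_T,\ \eta q_T',\ p_T' - \eta q_T' \in \fb_1
\quad \mbox{ for } \quad 0 \leq \eta \leq \eps. \]
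We fix such a $T$ for which (O2) holds and consider the continuous curve
\[ \gamma \colon [0,\eps] \to S, \quad
\gamma(\eta) := c_{D_T}\big(j(\exp(p_T - \eta q_T))\big). \]
Lemma~\ref{lem:E} gives $\gamma(0) = j(\exp p_T')$. Applying $c_{D_T}$ to
the relation
$j(\exp(p_T - \eta q_T))\, j(\exp \eta q_T) = j(\exp p_T)$,
we also obtain
\begin{equation} \label{eq:divisor}
 \gamma(\eta)\, j(\exp \eta q_T') = j(\exp p_T').
\end{equation}
The set $I := \gamma^{-1}(j(\Sigma \cap B_1))$ is open in $[0,\eps]$ and
contains $0$. Let $\eta \in I$ and write $\gamma(\eta) = j(a)$ with
$a \in \Sigma \cap B_1$. Then
$a \exp(\eta q_T') \in \Sigma\Sigma \cap B \subseteq \Sigma$, so that
\eqref{eq:divisor} and the injectivity of $j$ lead to
\begin{equation} \label{eq:a}
 a = \exp(p_T' - \eta q_T') \in \Sigma \cap \exp \fb_1.
\end{equation}
This proves (a), and it shows that
$I = \gamma^{-1}(j(\Sigma \cap \exp \fb_1))$.

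If $\Sigma$ is closed, then $j(\Sigma \cap \exp \fb_1)$ is compact, hence
closed in $S$. Thus $I$ is also closed, so that $I = [0,\eps]$. As $\eps$
does not depend on $T$, we may let $T \to \infty$ in \eqref{eq:a}. This
yields $\exp(-\eta q) \in \Sigma$ for $0 \leq \eta \leq \eps$, and (b)
follows.
\end{proof}

\subsection{Polynomial Heisenberg algebras}
\label{subsec:3.2}

Let $\fh$ be a Lie algebra which is not semisimple, and let
$\fh = \fr \rtimes \fs$ be a Levi decomposition. Then
$V := \fr/[\fr,\fr]$ is non-zero, and we have a homomorphism
\begin{equation} \label{eq:aff}
 \fh \to V \rtimes \fs \to V \rtimes \mathfrak{gl}(V) = \mathfrak{aff}(V)
\end{equation}
whose range contains all translations. We write $P_d$ for the space of
polynomial functions of degree $\leq d$ on $V$ and define a $2$-step
nilpotent Lie algebra by
\[ \fn := P_1 \times P_1 \times P_4, \qquad
[(x,y,z),(x',y',z')] := (0,0,xy' - x'y). \]
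For $u_1, \ldots, u_k \in \fn$, the Baker--Campbell--Hausdorff formula
reads
\begin{equation} \label{eq:bch}
\exp u_1 \cdots \exp u_k
= \exp\Big(\sum_i u_i + \frac12 \sum_{i < l} [u_i,u_l]\Big).
\end{equation}
The affine group of $V$ acts on $\fn$ by substitution. It acts by
automorphisms, and it preserves the pointed closed convex cone
\[ C := \{ (x,y,z) \in \fn : z \geq \max(|x|,|y|) \mbox{ on } V\}. \]
With the action of $\fh$ given by \eqref{eq:aff}, it follows that
\[ W_\fh := C + \fh \subseteq \g := \fn \rtimes \fh \]
is a Lie wedge with edge $\fh$. It has interior points because
$(0,0,(1 + \|\cdot\|^2)^2)$ lies in the interior of $C$ for any euclidean
norm on~$V$.

\begin{thm} \label{thm:nonint} {\rm(Non-integrability Theorem)}
If $\fh$ is not semisimple, then the Lie wedge $W_\fh$ is not integrable.
\end{thm}

\begin{proof} We identify $P_4$ with the central subspace
$\{0\} \times \{0\} \times P_4$ of $\fn$. Pick a non-zero linear function
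$s$ on $V$. As the range of \eqref{eq:aff} contains the translations,
there exists a $D \in \fh$ for which $e^{T \ad D}$ acts on polynomials in
$s$ by $f(s) \mapsto f(s+T)$. For $T \in \N$, we put $\sigma := s/T$ and
\[ D_T := TD, \qquad
p_T := \frac{80}{T}(1 + s^2)(1 - \sigma)^2, \qquad q_T := \sigma^2. \]
Then $p_T$ and $q_T$ are commuting elements of $C$ which tend to $0$, and
\begin{equation} \label{eq:shifted}
p_T' = \frac{80}{T}\, s^2 \Big(\frac{1}{T^2} + (1 + \sigma)^2\Big) \to 0,
\qquad q_T' = (1 + \sigma)^2 \to 1.
\end{equation}
So (O1) holds with $q = (0,0,1)$.

We claim that (O2) holds for every local semigroup $\Sigma$ containing
$W_\fh$. For $\eta \in [0,1]$, let
\[ x := 10\sigma \in P_1, \qquad
z := \frac14\big(p_T + (100 - \eta)\sigma^2\big) \in P_4. \]
At points where $|\sigma| \geq \frac12$, we have
$z \geq \frac{99}{8}|\sigma| \geq |x|$. At points where
$|\sigma| \leq \frac12$, we have
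\[ z \geq \frac14 p_T \geq \frac{20}{T} \cdot 2|s| \cdot \frac14 = |x|. \]
Therefore the elements
\[ u_1 := (x,0,z), \quad u_2 := (0,-x,z), \quad
u_3 := (-x,0,z), \quad u_4 := (0,x,z) \]
lie in $C$, and \eqref{eq:bch} gives
\[ \exp u_1 \exp u_2 \exp u_3 \exp u_4 = \exp(4z - x^2)
= \exp(p_T - \eta q_T). \]
The coefficients of $x$ and $z$, as polynomials in $s$, are $O(1/T)$,
uniformly in $\eta$. For large $T$, the four factors thus lie in
$\Sigma$ and all partial products lie in $B$. This proves the claim.

If $\Sigma$ is a closed local semigroup with $\bL(\Sigma) = W_\fh$, then
it contains $W_\fh$ (Lemma~\ref{lem:contains}). If it had an open
embedding, then Theorem~\ref{thm:obstr}(b) would give
$(0,0,-1) \in W_\fh$, which is false.
\end{proof}

\begin{ex} \label{ex:10}
For $\fh = \R D$ we have $V = \R$, and $W_\fh$ is the wedge
\eqref{eq:intro}. Here $\dim \g = 2 + 2 + 5 + 1 = 10$, and $\g$ is
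nilpotent because $D = \frac{d}{ds}$ is a nilpotent derivation of $\fn$.
\end{ex}

The smallest local semigroups one can attach to a Lie wedge need not be
closed. The next proposition shows that they behave no better.

\begin{prop} \label{prop:gen}
Let $W$ be the wedge from {\rm Example~\ref{ex:10}}. For an open
identity neighborhood $B$, let $\Sigma_B$ be the smallest local semigroup
with respect to $B$ that includes $\exp(W) \cap B$. If $B$ is
sufficiently small, then $\Sigma_B$ has no open embedding into a
topological semigroup.
\end{prop}

\begin{proof} The functional $\tau(x,y,z) := z(0) + z(1) + \cdots + z(4)$
is positive on $C \setminus \{0\}$. So there exists a $t_0 > 0$ with
$\tau(e^{t \ad D}u) \leq 2\tau(u)$ for $u \in C$ and $|t| < t_0$.
Consider a factorization
\[ \exp(x,y,z) = \exp u_1 \cdots \exp u_k
\quad \mbox{ with } \quad u_i = (x_i,y_i,z_i) \in C, \]
and call $\ell := \sum_i \tau(u_i)$ its length. For $Z := \sum_i z_i$,
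formula \eqref{eq:bch} shows that $z \geq Z - \frac12 Z^2$ on $\R$.
Hence
\begin{equation} \label{eq:short}
\ell \leq 1 \quad \mbox{ implies } \quad
z(0) \geq 0 \quad \mbox{ and } \quad \ell \leq 2\tau(x,y,z).
\end{equation}
Let $B_0$ be the set of all $\exp(u)\exp(tD)$ with $u \in \fn$,
$\tau(u) < \frac16$ and $|t| < t_0$, and let $\Sigma_* \subseteq B_0$
consist of those for which $\exp u$ has a factorization of length
$\leq \frac13$. The first factor of a product of two elements of
$\Sigma_*$ has a factorization of length $\leq \frac13 + \frac23$. If the
product lies in $B_0$, then this length is $\leq \frac13$ by
\eqref{eq:short}. So $\Sigma_*$ is a local semigroup, and so is its
closure $\Sigma_0$ in $B_0$. Clearly $W \subseteq \bL(\Sigma_0)$, so that
$\Sigma_0$ contains $W$ (Lemma~\ref{lem:contains}). As
$\exp \colon \g \to G$ is a diffeomorphism, it follows that
$\Sigma_B \subseteq \Sigma_0$ for small $B$.

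By \eqref{eq:short}, $\exp(0,0,z) \in \Sigma_0$ implies $z(0) \geq 0$.
On the other hand, $(p_T' - \eta q_T')(0) = -\eta$ by
\eqref{eq:shifted}. Since $\Sigma_B$ contains $W$, the proof of
Theorem~\ref{thm:nonint} shows that it satisfies (O2). An open embedding
of $\Sigma_B$ would thus contradict Theorem~\ref{thm:obstr}(a).
\end{proof}

\section{Integrable Lie wedges}
\label{sec:4}

We now construct open embeddings. As in \cite{La89, Ne91}, we regard $W$
as a cone field on $G/H$, which we use only locally because $H$ need not
be closed. For a pointed cone one can collapse all elements beyond a
level of a local time function to a zero, as in a Rees quotient. Since
$H$ need not preserve any time function, we perform this collapse in a
space on which the semigroup acts.

\begin{defn} \label{def:qc}
(a) A Lie wedge $W$ is {\it split} if $W = C + \fh$, where $C$ is a
pointed closed convex cone, invariant under $\Ad(H)$, with
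$(C - C) \cap \fh = \{0\}$. We then fix a vector space complement
$\fq \supseteq C$ of $\fh$ in $\g$ and a functional $\tau \in \fq^*$ with
$\tau(u) \geq |u|$ for $u \in C$.

\noindent (b) We call a split wedge {\it quasiconvex} if there exists a
$K \geq 1$ such that every $h \in H$ is the endpoint of a continuous path
$(h_t)$ in $H$, starting at $1$, with
\begin{equation} \label{eq:qc}
\tau(h_t.u) \leq K\big(\tau(u) + \tau(h.u)\big)
\quad \mbox{ for all } u \in C \mbox{ and all } t.
\end{equation}
\end{defn}

\subsection{Actions on truncated cones}
\label{subsec:4.1}

Let $W = C + \fh$ be split, and put
$\delta_x := \frac{1 - e^{-\ad x}}{\ad x}$. For $x$ in a small open ball
$\Omega \subseteq \fq$, we have $\g = \delta_x(\fq) \oplus \fh$, and we
write accordingly
\[ u = \delta_x(a_x u) + b_x u \quad \mbox{ with } \quad
a_x u \in \fq, \ b_x u \in \fh. \]
Then
\[ \Psi \colon \Omega \times H \to G, \quad \Psi(x,h) := \exp(x)h \]
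is a local diffeomorphism. For $u \in \fq$, we have $a_0 u = u$ and
$b_0 u = 0$. After shrinking $\Omega$, we therefore have, for
$x \in \Omega$ and $u \in C$,
\begin{equation} \label{eq:ab}
\tfrac12 \tau(u) \leq \tau(a_x u) \leq 2\tau(u), \qquad
|a_x u| \leq 2\tau(u), \qquad |b_x u| \leq 2\tau(u).
\end{equation}
We endow $H$ with the right invariant Riemannian metric defined by
$|\cdot|$. Choose $R > 0$ so small that $\Omega$ contains the closed ball
of radius $4R$, and that the compact ball $H_R \subseteq H$ of radius
$4R$ around $1$ satisfies
\begin{equation} \label{eq:HR}
\tfrac12\tau(u) \leq \tau(c.u) \leq 2\tau(u)
\quad \mbox{ for } \quad c \in H_R,\ u \in C.
\end{equation}
For $0 < r \leq R$, the space
\[ Y_r := \{ (x,h) \in \Omega \times H : |x| \leq 4\tau(x),\ \tau(x) < r\} \]
is locally compact and second countable. Its one-point compactification
$Y_r^+ = Y_r \cup \{\infty\}$ is therefore metrizable. We put
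$o := (0,1) \in Y_r$ and $\tau(x,h) := \tau(x)$.

A {\it control} is a bounded measurable map $w \colon [0,T] \to C$,
$T \geq 0$. Its {\it length} is $\ell(w) := \int_0^T \tau(w(t))\, dt$.
We write $\gamma_w$ for the curve in $G$ with $\gamma_w(0) = 1$ and left
logarithmic derivative $w$. The {\it $w$-trajectory} of
$y \in \Omega \times H$ is the maximal lift $y(t) = (x(t),h(t))$ of the
curve $\Psi(y)\gamma_w(t)$ with $y(0) = y$. It is the solution of
\begin{equation} \label{eq:ode}
 x' = a_x(h.w), \qquad h' h^{-1} = b_x(h.w).
\end{equation}

\begin{lem} \label{lem:traj}
Let $y = (x,h) \in Y_r$ and $w$ be a control. Then $\tau$ is
non-decreasing along the $w$-trajectory of $y$. Either this trajectory
exists on $[0,T]$ and stays in $Y_r$, or it reaches a point where
$\tau = r$. As long as it stays in $Y_r$, we have $h(t) \in H_R h$ and
\begin{equation} \label{eq:length}
\tfrac14\, \ell(h.w|_{[0,t]}) \leq \tau(y(t)) - \tau(y)
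\leq 4\, \ell(h.w|_{[0,t]}).
\end{equation}
\end{lem}

\begin{proof} As $h(t).w(t) \in C$, we obtain from \eqref{eq:ab} and
\eqref{eq:ode} that $|x'| \leq 4\tau(x')$ and
$|h'h^{-1}| \leq 4\tau(x')$. So $\tau$ is non-decreasing, the condition
$|x| \leq 4\tau(x)$ is preserved, and $h(t) \in H_R h$ as long as
$\tau \leq r$. During this time the trajectory stays in a compact subset
of $\Omega \times H$, so that it can be continued. Finally,
\eqref{eq:length} follows from \eqref{eq:ab} and \eqref{eq:HR}.
\end{proof}

The pairs $(w,k)$, where $w$ is a control and $k \in H$, form a monoid
$M$ with respect to
\[ (w,k)(w',k') := (w * k.w', kk'). \]
Here $*$ denotes concatenation, and controls agreeing almost everywhere
are identified. The map $\pi(w,k) := \gamma_w(T)k$ is a homomorphism
$M \to G$. For $y \in Y_r^+$, we define
\[ y \cdot_r (w,k) := \begin{cases}
(x(T), h(T)k) & \mbox{ if $y \in Y_r$ and its $w$-trajectory stays in $Y_r$,}\\
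\infty & \mbox{ otherwise.} \end{cases} \]
By \eqref{eq:ode}, right multiplication with $k$ maps $k.w'$-trajectories
to $w'$-trajectories. We thus obtain a right action of $M$ on $Y_r^+$,
and
\begin{equation} \label{eq:psi}
\Psi(y \cdot_r m) = \Psi(y)\pi(m)
\quad \mbox{ if } \quad y \cdot_r m \neq \infty.
\end{equation}

Let $\cK$ be the set of controls on $[0,1]$ with values in the compact
convex set $\{u \in C : \tau(u) \leq 4R\}$. It is compact and metrizable
in the weak-$*$ topology of $L^\infty$. Any control with
$\ell(w) \leq 4R$ can be replaced by an element of $\cK$ without changing
$\pi$ or the action: we reparametrize the curve $t \mapsto \int_0^t w$
proportionally to~$\tau$, which is possible because $|w| \leq \tau(w)$.

\begin{lem} \label{lem:cont}
The map $Y_r^+ \times \cK \times H \to Y_r^+$,
$(y,w,k) \mapsto y \cdot_r (w,k)$, is continuous, and so is
$\pi \colon \cK \times H \to G$.
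\end{lem}

\begin{proof} For $\pi$ this follows from Lemma~\ref{lem:weak}.
Let $y_n \to y$ and $m_n = (w_n,k_n) \to m = (w,k)$. If
$y \cdot_r m \neq \infty$, then $y_n \cdot_r m_n \to y \cdot_r m$ by
Lemmas~\ref{lem:weak} and \ref{lem:traj}.

If $y \neq \infty$ and $y \cdot_r m = \infty$, then $\tau(y(t)) = r$ for
some $t$, and $\tau(y_n(t)) \to r$ by Lemma~\ref{lem:weak}. As $\tau$ is
non-decreasing along trajectories, $y_n \cdot_r m_n$ leaves every compact
subset of $Y_r$.

Finally, let $y = \infty$, and suppose that a subsequence of
$y_n \cdot_r m_n$ lies in a compact subset of $Y_r$. Along this
subsequence, $y_n = (x_n,h_n)$ satisfies $\tau(x_n) \leq r'$ for some
$r' < r$, and the sets $H_R h_n k_n$ all meet one compact subset of $H$.
So these $y_n$ lie in a compact subset of $Y_r$, contradicting
$y_n \to \infty$.
\end{proof}

\subsection{The Integration Theorem}
\label{subsec:4.2}

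Quasiconvexity enters only through the following lemma. It says that
relations between small elements hold in the whole action.

\begin{lem} \label{lem:key}
Suppose that $W$ is quasiconvex and put $r := \frac{R}{40K}$. If
$m, m' \in M$ satisfy $o \cdot_r m = o \cdot_r m' \neq \infty$, then
$\pi(m) = \pi(m')$ and $y \cdot_r m = y \cdot_r m'$ for every
$y \in Y_r^+$.
\end{lem}

\begin{proof} The first assertion follows from \eqref{eq:psi}. For the
second we may assume, by symmetry, that $y \cdot_r m \neq \infty$. Write
$y = (x,h)$ and $m = (w,k)$. Applying \eqref{eq:length} to $o$ and to
$y$, we get $\ell(w) \leq 4r$ and $\ell(h.w) \leq 4r$. For a path $(h_t)$
as in \eqref{eq:qc}, it follows that
\[ \ell(h_t.w) \leq 8Kr \quad \mbox{ for all } t. \]
Let $(y_\lambda)_{0 \leq \lambda \leq 1}$ be the path in $Y_r$ from $o$
to $y$ which first runs through the points $(0,h_t)$ and then through the
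points $(tx,h)$, $0 \leq t \leq 1$. By Lemma~\ref{lem:traj}, applied to
$Y_R$, we have $\tau \leq r + 32Kr < R$ on the $w$-trajectory of
$y_\lambda$. Hence $y_\lambda \cdot_R m \neq \infty$ for all $\lambda$.

The set
\[ I := \{ \lambda \in [0,1] : y_\lambda \cdot_R m' = y_\lambda \cdot_R m\} \]
contains $0$, and $\ell(w') \leq 4r$ for $m' = (w',k')$. So both sides
depend continuously on $\lambda$ (Lemma~\ref{lem:cont}), and $I$ is
closed. Near a point of $I$, both sides are different from $\infty$ and
have the same image under $\Psi$ by \eqref{eq:psi}. As $\Psi$ is locally
injective, $I$ is also open. We conclude that
$y \cdot_R m' = y \cdot_R m \in Y_r$. Since $\tau$ is non-decreasing, the
$w'$-trajectory of $y$ stays in $Y_r$, and thus
$y \cdot_r m' = y \cdot_r m$.
\end{proof}

\begin{thm} \label{thm:int} {\rm(Integration Theorem)}
Every quasiconvex split Lie wedge $W \subseteq \g$ is integrable. More
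precisely, there exist a separable metrizable topological monoid $S$, a
continuous homomorphism $\pi \colon S \to G$, a closed local semigroup
$\Sigma$ with $\bL(\Sigma) = W$, and an open embedding
$j \colon \Sigma \to S$ with $j(1) = 1$ and
$\pi \circ j = \mathrm{id}_\Sigma$.
\end{thm}

\begin{proof} Let $r$ be as in Lemma~\ref{lem:key} and $Y := Y_r$. The
continuous self-maps of the compact metrizable space $Y^+$, written on
the right, form a separable metrizable topological monoid
$\mathcal C(Y^+)$ in the topology of uniform convergence. Every element
of $M$ is a product of pairs $(w,k)$ with $\ell(w) \leq 4R$, so that it
acts continuously. We thus obtain a homomorphism
\[ \rho \colon M \to \mathcal C(Y^+) \times G, \quad
\rho(m) := (y \mapsto y \cdot_r m,\ \pi(m)), \]
which is continuous on $\cK \times H$ by Lemma~\ref{lem:cont} and the
compactness of $Y^+$. We put $S := \rho(M)$ and also write $\pi$ for the
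projection $S \to G$.

\smallskip
\noindent {\bf Step 1:} The set $U := \{ a \in S : o \cdot a \in Y\}$ is
an open neighborhood of $1$ in $S$. We claim that
\[ \ev \colon U \to Y, \quad a \mapsto o \cdot a \]
is a homeomorphism onto a closed subset of $Y$. It is continuous, and it
is injective by Lemma~\ref{lem:key}. Suppose that $\ev(a_n) \to y \in Y$,
and write $a_n = \rho(w_n,k_n)$. Then $\ell(w_n) \leq 4r$ by
\eqref{eq:length}, so that we may assume that $w_n \in \cK$. The
$H$-component of $\ev(a_n)$ lies in $H_R k_n$, so that the $k_n$ stay in
a compact subset of $H$. Hence every subsequence of $(a_n)$ has a
subsequence converging to some $a \in S$. This limit satisfies
$o \cdot a = y$, which determines it uniquely. The claim follows.

\smallskip
\noindent {\bf Step 2:} Let $O \subseteq \Omega \times H$ be an open
neighborhood of $o$ on which $\Psi$ is injective. By Step~1 and the
continuity of the multiplication, there exists an open neighborhood
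$O' \subseteq O$ of $o$ for which $U' := \ev^{-1}(O')$ satisfies
$U'U' \subseteq \ev^{-1}(O)$. Put $B := \Psi(O')$ and
$\Sigma := \pi(U')$. As $\pi = \Psi \circ \ev$ on $U$, the set $\Sigma$
is closed in $B$ and $\pi \colon U' \to \Sigma$ is a homeomorphism. Let
$j$ be its inverse. If $a,b \in U'$ and $\pi(a)\pi(b) \in B$, then
$\ev(ab)$ is a point of $O$ which $\Psi$ maps into $\Psi(O')$, so that
$ab \in U'$. Therefore $\Sigma$ is a local semigroup and $j$ is an open
embedding.

\smallskip
\noindent {\bf Step 3:} For $u \in C$, $D \in \fh$ and small $t \geq 0$,
the element $\exp(tu)\exp(tD)$ lies in $\Sigma$. Hence
$W \subseteq \bL(\Sigma)$. For the converse, let $(x,h) \in \ev(U)$. By
\eqref{eq:ab} and \eqref{eq:ode}, we have
$x = \int_0^T a_{x(t)}u(t)\, dt$ with $u(t) \in C$,
\[ \int_0^T |u(t)|\, dt \leq 2\tau(x)
\quad \mbox{ and } \quad |x(t)| \leq 4\tau(x). \]
Since $a_0$ is the identity on $\fq$, the distance of $x$ from
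$\int_0^T u(t)\,dt \in C$ is $O(|x|^2)$. The differential of $\Psi$ at
$o$ is the addition map $\fq \times \fh \to \g$, and it follows that
$\bL(\Sigma) \subseteq C + \fh = W$.
\end{proof}

\begin{cor} \label{cor:red}
If $W - W$ is a semisimple module of the edge $\fh$, then the Lie wedge
$W$ is integrable. This applies if $\fh$ is reductive in $\g$, and in
particular if it is semisimple or compactly embedded.
\end{cor}

\begin{proof} Choose an $\fh$-invariant complement $\fq_0$ of $\fh$ in
$W - W$. Then $W$ is split with $C := W \cap \fq_0$. On $C$, the
functional $\tau$ is comparable to any norm. So Lemma~\ref{lem:paths},
applied to $\fq_0$, shows that $W$ is quasiconvex.
\end{proof}

\begin{thm} \label{thm:edge} {\rm(Edge Theorem)}
A Lie algebra $\fh$ is semisimple if and only if every Lie wedge whose
edge is isomorphic to $\fh$ is integrable.
\end{thm}

\begin{proof} If $\fh$ is semisimple, we combine Weyl's Theorem with
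Corollary~\ref{cor:red}. If it is not, then Theorem~\ref{thm:nonint}
applies.
\end{proof}

\begin{rem} (a) Let $W = C + \R D$ be split, with
$(\ad D)^4 C = \{0\}$. For $u \in C$, the function
$t \mapsto \tau(e^{t \ad D}u)$ is a non-negative polynomial of degree
$\leq 3$, hence convex. So $W$ is quasiconvex and therefore integrable.
The wedge in Example~\ref{ex:10} is split with $(\ad D)^5 = 0$. Thus
splitting alone does not imply integrability, and the order of
nilpotency of $\ad D$ in this example is the smallest possible for a
non-integrable split wedge with edge $\R D$.

\noindent (b) Let $\fa \subseteq \fh$ be an ideal of $\g$ and
$\alpha \colon G \to G_1$ the quotient map onto the simply connected
group with Lie algebra $\g/\fa$. Suppose that $W/\fa$ is split and
quasiconvex, and let $S_1, \pi_1, \Sigma_1, j_1$ be the data from
Theorem~\ref{thm:int}. Then $g \mapsto (g, j_1(\alpha(g)))$ is an open
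embedding of $\alpha^{-1}(\Sigma_1)$ into
$\{ (g,a) \in G \times S_1 : \alpha(g) = \pi_1(a)\}$, so that $W$ is
integrable. With $\fa = \fh$, we see that all closed convex
$\Ad(G)$-invariant cones are integrable.
\end{rem}

\section{Extending local homomorphisms}
\label{sec:5}

In this section we show that the Monodromy Principle can fail for all
semigroups locally isomorphic to a given one. We consider the nilpotent
Lie group $G = \R^4$ with the product
\[ (t,y,a,b)(t',y',a',b')
= (t + t',\ y + y',\ a + a' + t'y,\ b + b' + 2ya' + t'y^2). \]
Let $\cP$ be the set of all $1$-Lipschitz functions
$f \colon [0,t] \to \R$, $t \geq 0$, with $f(0) = 0$. We call $t$ the
{\it duration} of $f$. Convergence in $\cP$ means convergence of the
durations and uniform convergence of the constant extensions to
$[0,\infty)$. Concatenation of derivatives turns $\cP$ into a topological
monoid, and
\[ \pi \colon \cP \to G, \quad
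\pi(f) := \Big(t,\ f(t),\ \int_0^t f,\ \int_0^t f^2\Big) \]
is a continuous homomorphism. It is proper by the Arzel\`a--Ascoli
Theorem. So $\pi(\cP)$ is a closed subsemigroup. Its tangent wedge is the
pointed cone $W = \{(t,y,0,0) : |y| \leq t\}$, and $\exp W$ generates a
dense subsemigroup because piecewise linear functions are dense in $\cP$.
The closed local semigroups
$\Sigma_\delta := \pi(\cP) \cap \{t < \delta\}$, $\delta > 0$, form a
basis of identity neighborhoods in $\pi(\cP)$.

\begin{lem} \label{lem:zigzag}
For $L > 0$, let $f_L \in \cP$ be the function of duration $L$ with
slope $-1$ on $[\frac L4, \frac{3L}4]$ and slope $1$ elsewhere. Then
$\pi^{-1}(\pi(f_L)) = \{\pm f_L\}$.
\end{lem}

\begin{proof} Clearly $\pi(-f_L) = \pi(f_L)$. Any $f$ in this fiber is a
$1$-Lipschitz function of mean zero on the circle $\R/L\mathbb Z$. Its
minimum and its maximum are joined by two arcs. For
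$\min f \leq \alpha < \beta \leq \max f$, the set $\{\alpha < f < \beta\}$
therefore has measure at least $2(\beta - \alpha)$. So the increasing
rearrangement $f^* \colon [0,L] \to \R$ is $\frac12$-Lipschitz, and
\[ 2L\int_0^L f^2 = \int_0^L\!\!\int_0^L (f^*(s) - f^*(t))^2\, ds\, dt
\leq \frac14 \int_0^L\!\!\int_0^L (s-t)^2\, ds\, dt = \frac{L^4}{24}. \]
As $\int f^2 = \int f_L^2 = L^3/48$, we have equality, so that
$\max f - \min f = L/2$. Then both arcs have length $L/2$, and $f$ is
affine on each of them. Now $\int f = 0$ and $f(0) = 0$ imply
$f = \pm f_L$.
\end{proof}

\begin{thm} \label{thm:mono} {\rm(Failure of the Monodromy Principle)}
Let $\delta > 0$ and $j \colon \Sigma_\delta \to S$ be any open embedding.
Then there exist an $\eps \in (0,\delta)$, a compact topological monoid
$Q$ and a local homomorphism $\varphi \colon \Sigma_\eps \to Q$, such
that no homomorphism $\Phi \colon S \to Q$ satisfies
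$\Phi \circ j = \varphi$ on a neighborhood of~$1$.
\end{thm}

\begin{proof} Fix $L \in (0,\delta)$ and put $g := \pi(f_L)$ and
$\eps := L/8$. By Lemma~\ref{lem:zigzag} and the properness of $\pi$,
there exists a continuous function $\chi$ on $G$ with $\chi(g) = 1$, such
that every $f \in \pi^{-1}(\supp \chi)$ has duration in $(L/2, 2L)$ and
satisfies $|f(L/4)| > \eps$. Then
\[ \psi(f) := \chi(\pi(f)) \sgn f(L/4), \]
extended by $0$ outside $\pi^{-1}(\supp\chi)$, is continuous on $\cP$.
We define a congruence on $\cP$ by
\[ f \equiv f' \quad \mbox{ if } \quad
\psi(ufv) = \psi(uf'v) \quad \mbox{ for all } u,v \in \cP. \]
The functions of duration $\leq 2L$ form a compact topological monoid
under concatenation followed by truncation at time $2L$. It is a quotient
of $\cP$ through which $\psi$ factors, and $\equiv$ is a closed congruence
on it. Hence $Q := \cP/\!\equiv$ is a compact topological monoid and
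$f \mapsto [f]$ is continuous.

Suppose that $\pi(f) = \pi(f') \in \Sigma_\eps$. Then $ufv$ and $uf'v$
have the same image under $\pi$, and they differ everywhere by less than
$2\eps$. If this image lies in $\supp\chi$, then their values at $L/4$
have the same sign. Thus $f \equiv f'$, and $\varphi(\pi(f)) := [f]$
defines a local homomorphism on $\Sigma_\eps$; its continuity follows
from the properness of $\pi$.

Assume that $\Phi \circ j = \varphi$ near $1$. We cut $f_L$ into
sufficiently short pieces, $f_L = u_1 \cdots u_n$. All partial products
of the $\pi(u_i)$ lie in $\Sigma_\delta$, so that
\[ \Phi(j(g)) = \Phi(j(\pi(u_1))) \cdots \Phi(j(\pi(u_n)))
= [u_1] \cdots [u_n] = [f_L]. \]
The same argument gives $\Phi(j(g)) = [-f_L]$. This contradicts
$\psi(\pm f_L) = \pm 1$.
\end{proof}

\appendix

\section{Tools concerning control systems}
\label{app:a}

The following fact is well known in control theory (cf.\ \cite{So98}).

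\begin{lem} \label{lem:weak}
Let $u \mapsto X_u$ be a linear map from a finite dimensional space $F$
to the smooth vector fields on a manifold $Z$. Let $z_n \to z$ in $Z$ and
$w_n \to w$ weak-$*$ in $L^\infty([0,T],F)$. If the solution of
$y' = X_{w(t)}(y)$, $y(0) = z$, exists on $[0,T]$, then so do the
solutions for $(z_n,w_n)$ with $n$ large, and they converge uniformly
to~$y$.
\end{lem}

\begin{proof} We embed $Z$ into some $\R^d$ and multiply the vector
fields with a compactly supported function that equals $1$ near
$y([0,T])$. As $(w_n)$ is bounded, the solutions $y_n$ of the modified
equations are uniformly Lipschitz. Along a uniformly convergent
subsequence we can pass to the limit in
$y_n(t) = z_n + \int_0^t X_{w_n(s)}(y_n(s))\, ds$, because the integrand
is linear in $w_n$. By uniqueness, the limit is $y$. So $y_n \to y$
uniformly by the Arzel\`a--Ascoli Theorem, and $y_n$ solves the original
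equation for large~$n$.
\end{proof}

\section{Tools concerning linear groups}
\label{app:b}

\begin{lem} \label{lem:paths}
Let $F$ be a finite dimensional semisimple real module of a connected Lie
group $H$. Then there exists a euclidean norm on $F$ such that every
$h \in H$ is the endpoint of a continuous path $(h_t)$, starting at $1$,
with
\[ \|h_t.u\| \leq \max(\|u\|, \|h.u\|)
\quad \mbox{ for all } u \in F \mbox{ and all } t. \]
\end{lem}

\begin{proof} The image $\fl \subseteq \mathfrak{gl}(F)$ of the Lie
algebra of $H$ is the direct sum of a semisimple ideal $\fs$ and its
center $\fz$, and $\fz$ consists of semisimple operators
(\cite[Ch.~III]{Ja62}). Let $\fs = \fk \oplus \fp$ be a Cartan
decomposition. We write $Z \in \fz$ as $Z = Z_e + Z_h$, where $Z_e$ and
$Z_h$ are real polynomials in $Z$ with imaginary, resp., real spectrum.
On $F_{\mathbb C}$, the compact semisimple Lie algebra $\fk + i\fp$ and
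the operators $Z_e$ and $iZ_h$, which commute with it and with each
other, generate a relatively compact group. The real part of an
invariant hermitian scalar product is a scalar product on $F$ for which
$\fk$ and the $Z_e$ are skew-symmetric, whereas $\fp$ and the $Z_h$ are
symmetric. For $X \in \fp$, $Z \in \fz$ and $u \in F$, the function
\[ t \mapsto \|e^{t(X+Z)}u\|^2 = \|e^{t(X + Z_h)}u\|^2 \]
is therefore convex.

Let $N$ be the identity component of the kernel of the representation.
The group $H/N$ has Lie algebra $\fl$. By the Cartan decomposition
(\cite[Ch.~13]{HN12}), we have $hN = k \exp(X+Z)$ with $X \in \fp$,
$Z \in \fz$ and $k$ in the integral subgroup of $\fk$. We first follow
$\exp t(X+Z)$, $0 \leq t \leq 1$, and then $k_t \exp(X+Z)$, where $(k_t)$
joins $1$ to $k$ in this subgroup. The $k_t$ act isometrically, so that
the estimate holds along this path. We lift it to $H$ and complete it by
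a path in the connected coset $hN$.
\end{proof}

\end{document}
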